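\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[An elementary energy estimate]{An elementary proof of the energy estimate for integers with few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson, Rudnev, Shkredov and Zhelezov showed that a finite set $A$ of integers, each with at most $k\leq(\log|A|)^{1-\eps}$ distinct prime factors, either determines at least $|A|^{\frac53-o(1)}$ products or has a subset of size $|A|^{1-o(1)}$ with additive energy at most $|A|^{\frac73+o(1)}$. Both their proof and the later one of Agrawal, Bloom and Petridis depend on a quantitative form of the Subspace Theorem. We give a short proof using only unique factorization, orthogonality and the Cauchy-Schwarz inequality. For bounded $k$ it loses only a power of $\log|A|$.
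\end{abstract}

\maketitle

\section{Introduction}

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that for a finite set $A$ of integers, at least one of
\[A+A=\{a+b:a,b\in A\},\qquad A\cdot A=\{ab:a,b\in A\}\]
has size $|A|^{2-o(1)}$. The corresponding statement for real numbers has recently been disproved \cite{BSSZ}, so the arithmetic of $\ZZ$ has to play a part. Szemer\'edi asked what can be said when the number $\omega(a)$ of distinct primes dividing $a$ is at most $k$ for every $a\in A$. Hanson, Rudnev, Shkredov and Zhelezov \cite{HRSZ} obtained the exponent $\frac53$ in this setting. They did so by bounding the \textit{additive energy}
\[E_+(X,Y)=|\{(x,x',y,y')\in X\times X\times Y\times Y:x+y=x'+y'\}|\]
of a large subset $\tilde A\subseteq A$ with itself, which controls the sumset through the inequality $|A+A|\geq|\tilde A|^4/E_+(\tilde A,\tilde A)$.

For the energy, $\frac53$ is the right exponent already when $k=2$, as was observed in \cite{HRSZ} by adapting an example of Balog and Wooley \cite{BW}. Let $B$ be an arithmetic progression of $N^2$ odd primes, which exists by \cite{GT}, and let $A=\{2,4,\ldots,2^N\}\cdot B$. Then $|A|=N^3$ and $|A\cdot A|\leq 2N^5$. On the other hand, the quadruples lying within a single dilate of $B$ show that $E_+(\tilde A,\tilde A)\geq|\tilde A|^4/(2N^5)$ for every $\tilde A\subseteq A$.

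The purpose of this note is to prove the energy estimate from first principles, in the following explicit form.

\begin{Theorem}\label{Main}
Let $k$ be a positive integer, and let $A$ be a finite set of at least two integers with $\omega(a)\leq k$ for all $a\in A$. Then some $\tilde A\subseteq A$ satisfies
\[|\tilde A|\geq\frac{|A|}{(2k)^k}\qquad\text{and}\qquad
|A\cdot A|+\frac{|\tilde A|^4}{E_+(\tilde A,\tilde A)}\geq\frac{|A|^{\frac53}}{(300k\log|A|)^{2k}}.\]
\end{Theorem}

This contains the main theorem of \cite{HRSZ}, with the absolute constant there equal to $1$.

\begin{Corollary}[Theorem 1.1 of \cite{HRSZ}]\label{Original}
Let $0<\eps<1/6$, and let $A$ be a finite set of integers which is sufficiently large in terms of $\eps$. If $k\leq(\log|A|)^{1-6\eps}$ is a positive integer and $\omega(a)\leq k$ for all $a\in A$, then some $\tilde A\subseteq A$ satisfies
\[|\tilde A|\geq\frac{|A|}{k!(2\log|A|)^k}\qquad\text{and}\qquad
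|A\cdot A|+\frac{|\tilde A|^4}{E_+(\tilde A,\tilde A)}\geq|A|^{\frac53}\exp\bigl(-(\log|A|)^{1-\eps}\bigr).\]
\end{Corollary}

We know of two earlier proofs of the energy estimate. The original one has two substantial inputs. The first is Burkholder's inequality for martingale transforms \cite{Bu}. The second is the bound of Amoroso and Viada \cite{AV} for linear equations in a multiplicative group, which rests on the quantitative Subspace Theorem and is applied through a path-counting argument from \cite{RNZ}. Agrawal, Bloom and Petridis \cite{ABP} simplified the proof by removing the martingales. They apply the Amoroso-Viada bound to equations in many variables, and return to four variables by H\"older's inequality. The deeper of the two inputs is thus common to both proofs. In \cite[Theorem 6.1]{HRSZ} it is avoided for the group generated by a single prime, and the authors ask whether the general case can be treated in a similarly elementary way. The proof below uses neither input, and quotes no other result in their place.

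For the sumset itself more is now known. The exponent was raised to $\frac{12}7$ in \cite{ABP}, and to $2-o(1)$ in a recent preprint of Zhang, Zeng and Wang \cite{ZZW}. These bounds do not imply Corollary \ref{Original}, since a set with many sums can still have large energy. In method, however, \cite{ZZW} is the closest work to ours, as we explain below.

The proof of Theorem \ref{Main} keeps the three-step plan of \cite{HRSZ}. In Section \ref{SecStructure} we cover a large subset of $A$ by dilates $\gamma\cdot B$ of a single set $B$, where the $\gamma$ are composed of at most $k$ fixed primes and $|B|$ is controlled by $|A\cdot A|$. The ideas here come from \cite{HRSZ}, and we select the primes as in \cite[Lemma 1]{ABP}. Our only change is to count with one representative for each element of $B$, which makes it unnecessary to regularize the fibres.

In Section \ref{SecFourier} we reduce to energies between pairs of dilates. The resulting inequality is \cite[Corollary 5.2]{HRSZ}, which was derived there from Burkholder's theorem. We show that it follows in a few lines from the argument of Chang \cite{Ch}, if that argument is applied to a partition rather than to a single set. Reasoning of this kind is familiar in harmonic analysis under the name of superorthogonality, see \cite{P}.

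The main point is Lemma \ref{Lines} in Section \ref{SecDilates}, which replaces the Subspace Theorem. Given a prime $p$, it assigns to each point of the grid $B\times B$ a short list of guesses for the $p$-adic valuation of a slope. On any rational line not parallel to an axis, all but $|B|^{1/2}$ of the grid points have the correct value on their list. The lists are read off from the tree of residue classes of $B$ modulo powers of $p$, and they are short for the same reason that a path has few light edges in the heavy-light decomposition of Sleator and Tarjan \cite{ST}. This tree underlies the one-prime argument of \cite{HRSZ}, and it is central in \cite{ZZW}. The latter paper uses, as we do, that a dilation shifts the levels of the tree and that two representations of one sum must branch at matching levels. There this leads to an inequality for Shannon entropy \cite[Proposition 3.3]{ZZW}, which describes a typical sum. The energy can be dominated by atypical sums, and Lemma \ref{Lines} may be viewed as a counting counterpart of that inequality which holds for every sum.

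\section{Notation}

\textit{Number theoretic notation}: The letters $p$ and $q$ denote primes, and $v_p(n)$ is the exponent of $p$ in the non-zero integer $n$. Every prime divides $0$, so the condition $\omega(a)\leq k$ excludes $a=0$. For a finite set $P$ of primes, $\ang{P}_+$ is the set of positive integers with all prime factors in $P$. An integer is \textit{$P$-free} if it is non-zero and divisible by no prime in $P$. Each non-zero integer is uniquely of the form $\gamma b$ with $\gamma\in\ang P_+$ and $b$ a $P$-free integer, possibly negative.

\textit{Additive combinatorial notation}: We write $X-Y=\{x-y:x\in X,\ y\in Y\}$ and $X\cdot Y=\{xy:x\in X,\ y\in Y\}$, and abbreviate $\{\gamma\}\cdot X$ to $\gamma\cdot X$.

\textit{Analytic notation}: Logarithms are natural and integrals are over $[0,1]$. For a finite set $X\subset\ZZ$ we put $f_X(t)=\sum_{x\in X}e^{2\pi ixt}$, so that $E_+(X,Y)=\int|f_X|^2|f_Y|^2$ by orthogonality.

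\section{A structure lemma}\label{SecStructure}

This is the only step in which the hypothesis on $\omega$ is used.

\begin{Lemma}\label{Structure}
Let $A$ and $k$ be as in Theorem \ref{Main}. There are a set $P$ of at most $k$ primes, a set $B$ of at most $|A|$ integers, all $P$-free, and a set $\tilde A\subseteq A\cap(\ang P_+\cdot B)$ such that
\[|\tilde A|\geq\frac{|A|}{(2k)^k}\qquad\text{and}\qquad|\tilde A||B|\leq4^{k+1}|A\cdot A|.\]
\end{Lemma}

\begin{proof}
Call a finite set $P$ of primes \textit{popular} if at least $|A|/(2k)^{|P|}$ elements of $A$ are divisible by every prime in $P$. The empty set is popular, and a popular set has at most $k$ members. Take a popular set $P$ of largest size, and let $\tilde A$ consist of the elements of $A$ divisible by every prime in $P$. Then $\tilde A$ has the required size. By maximality, each prime $q\notin P$ divides fewer than $|\tilde A|/(2k)$ elements of $\tilde A$.

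Let $B$ be the set of $P$-free parts of the elements of $\tilde A$, and for each $b\in B$ fix one $\gamma_b\in\ang P_+$ with $\gamma_bb\in\tilde A$. Each $b\in B$ has at most $k$ prime factors, none of them in $P$, so it is coprime to at least half of the elements of $\tilde A$. Hence there are at least $|\tilde A||B|/2$ coprime pairs $(a,b)\in\tilde A\times B$.

Send such a pair to $m=a\gamma_bb\in A\cdot A$. Since $b$ is coprime to $m/b=a\gamma_b$, it is determined by $m$, a sign, and a subset of the at most $2k$ primes dividing $m$. In turn, $m$ and $b$ determine $a$. So each $m$ arises at most $2\cdot4^k$ times, and the lemma follows.
\end{proof}

\section{Fourier analysis}\label{SecFourier}

We next show that, at a cost of a constant factor for each prime, one need only count additive quadruples whose valuations agree in pairs.

\begin{Lemma}\label{Splitting}
Let $P$ be a set of $r$ primes and let $A$ be a finite set of non-zero integers. Write $A=\bigcup_{\gamma\in\ang P_+}\gamma\cdot B_\gamma$, where the sets $B_\gamma$ consist of $P$-free integers. Then
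\[E_+(A,A)\leq36^r\sum_{\gamma,\delta\in\ang P_+}E_+(\gamma\cdot B_\gamma,\delta\cdot B_\delta).\]
\end{Lemma}

\begin{proof}
Let $\cP$ be any partition of $A$ and let $p$ be a prime. Refine $\cP$ by cutting each part $X$ into the sets $X_v=\{x\in X:v_p(x)=v\}$, and put
\[F=\sum_{X\in\cP}|f_X|^2,\qquad G=\sum_{X\in\cP}\sum_{v\geq0}|f_{X_v}|^2.\]
Then $\int F^2=\sum_{X,Y\in\cP}E_+(X,Y)$, and $\int G^2$ is the same sum for the refined partition. It is enough to prove that $\int F^2\leq36\int G^2$, for we may then start from $\cP=\{A\}$ and refine by each $p\in P$ in turn.

The integral $\int F^2$ counts the solutions of $x+y=x'+y'$ in which $x,x'$ lie in a common part $X$ and $y,y'$ lie in a common part $Y$. In any solution, the least of the four $p$-adic valuations occurs at least twice. So at least one of the six pairs of variables has equal valuations.

The number of solutions with $v_p(x)=v_p(x')$ is exactly $\int FG$, and so is the number with $v_p(y)=v_p(y')$. Each of the other four pairs consists of one variable from $X$ and one from $Y$. By orthogonality and the triangle inequality, the number of solutions in which such a pair has equal valuations is at most
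\[\int\sum_v\sum_{X,Y\in\cP}|f_{X_v}||f_X||f_{Y_v}||f_Y|
=\int\sum_v\Bigl(\sum_{X\in\cP}|f_{X_v}||f_X|\Bigr)^2\leq\int FG,\]
where the last step is the Cauchy-Schwarz inequality for the sum over $X$. Therefore
\[\int F^2\leq6\int FG\leq6\Bigl(\int F^2\Bigr)^{1/2}\Bigl(\int G^2\Bigr)^{1/2},\]
which rearranges to the required bound.
\end{proof}

\section{Energy estimates with dilates}\label{SecDilates}

The energies on the right of Lemma \ref{Splitting} count pairs of points on lines $\gamma x+\delta y=s$. The next lemma says that most points on such a line nearly determine the valuation of its slope. It is essential that the sets $J_p(b)$ do not depend on the line.

\begin{Lemma}\label{Lines}
Let $B$ be a finite non-empty set of integers and let $p$ be a prime. One can attach to each $b\in B$ a set $J_p(b)$ of at most $16\log|B|$ integers so that the following holds. For all integers $\gamma,\delta,s$ with $\gamma\delta\neq0$, at most $|B|^{1/2}$ points $(x,y)\in B\times B$ satisfy
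\begin{equation}\label{eq:exceptional}
\gamma x+\delta y=s\qquad\text{and}\qquad v_p(\delta)-v_p(\gamma)\notin J_p(x)-J_p(y).
\end{equation}
\end{Lemma}

\begin{proof}
By a \textit{ball} we mean a set $B(b,i)=\{x\in B:x\equiv b\pmod{p^i}\}$ with $b\in B$ and $i\geq0$. Define
\[J_p(b)=\bigl\{i\geq0:|B(b,i+1)|\leq\tfrac{15}{16}|B(b,i)|\bigr\}.\]
The balls $B=B(b,0)\supseteq B(b,1)\supseteq\cdots$ all contain $b$, so $(16/15)^{|J_p(b)|}\leq|B|$. As $\log(16/15)\geq1/16$, this gives $|J_p(b)|\leq16\log|B|$.

Now fix $\gamma,\delta,s$, put $d=v_p(\delta)-v_p(\gamma)$, and let $T$ be the set of points of $B\times B$ satisfying \eqref{eq:exceptional}. Distinct points $(x,y)$ and $(x',y')$ of $T$ have $\gamma(x-x')=-\delta(y-y')\neq0$, whence
\begin{equation}\label{eq:shift}
v_p(x-x')-v_p(y-y')=d.
\end{equation}
We claim that for all $U\subseteq T$ and all balls $X,Y$,
\begin{equation}\label{eq:claim}
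U\subseteq X\times Y\quad\Longrightarrow\quad|U|\leq(|X||Y|)^{1/4}.
\end{equation}
The lemma is the case $U=T$ and $X=Y=B$.

We prove \eqref{eq:claim} by induction on $|U|$. It is trivial for $|U|\leq1$. Otherwise, choose distinct points $(x_1,y_1),(x_2,y_2)\in U$ for which $i=v_p(x_1-x_2)$ is least. By \eqref{eq:shift}, the same choice minimizes $j=v_p(y_1-y_2)$, and $i-j=d$. Thus $U\subseteq B(x_1,i)\times B(y_1,j)$. Any ball containing $x_1$ and $x_2$ contains $B(x_1,i)$, and likewise in the second coordinate, so we may assume that $X=B(x_1,i)$ and $Y=B(y_1,j)$.

Divide the points $(x,y)\in U$ into non-empty classes $U_1,\ldots,U_m$ according to the residue of $x$ modulo $p^{i+1}$. By the choice of $i$ we have $m\geq2$. By \eqref{eq:shift}, the residue of $y$ modulo $p^{j+1}$ produces the same classes. Hence $U_l\subseteq X_l\times Y_l$, where
\[X_l=B(x,i+1),\qquad Y_l=B(y,j+1)\qquad\text{for any }(x,y)\in U_l,\]
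the $X_l$ are disjoint subsets of $X$, and the $Y_l$ are disjoint subsets of $Y$.

Since $i-j=d$, no point $(x,y)\in T$ has both $i\in J_p(x)$ and $j\in J_p(y)$. Consequently, for every $l$,
\[|X_l|>\tfrac{15}{16}|X|\qquad\text{or}\qquad|Y_l|>\tfrac{15}{16}|Y|.\]
By disjointness, each alternative holds for at most one $l$. So $m=2$, and after relabelling, $|X_1|>\frac{15}{16}|X|$ and $|Y_2|>\frac{15}{16}|Y|$. This forces $|X_2|<|X|/16$ and $|Y_1|<|Y|/16$, so that $|X_l||Y_l|<|X||Y|/16$ for both values of $l$. The induction hypothesis now gives
\[|U|=|U_1|+|U_2|\leq2\Bigl(\frac{|X||Y|}{16}\Bigr)^{1/4}=(|X||Y|)^{1/4}.\qedhere\]
\end{proof}

An element of $\ang P_+$ is determined by its valuations, so the energy can now be bounded by a direct count.

\begin{Theorem}\label{Energy}
Let $P$ be a set of $r$ primes, let $B$ be a finite non-empty set of $P$-free integers, and put $L=\max\{1,16\log|B|\}$. Every finite set $A\subseteq\ang P_+\cdot B$ satisfies
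\[E_+(A,A)\leq36^r\bigl(L^{2r}|A||B|^2+r|A|^2|B|^{1/2}\bigr).\]
\end{Theorem}

\begin{proof}
Decompose $A$ as in Lemma \ref{Splitting}, so that $B_\gamma\subseteq B$ and $\sum_\gamma|B_\gamma|=|A|$. By that lemma, $E_+(A,A)$ is at most $36^r$ times the number of solutions of
\[\gamma x+\delta y=\gamma x'+\delta y',\qquad\gamma,\delta\in\ang P_+,\quad x,x'\in B_\gamma,\quad y,y'\in B_\delta.\]
For each $p\in P$, take the sets $J_p(b)$ which Lemma \ref{Lines} attaches to the elements of $B$.

First consider the solutions in which
\begin{equation}\label{eq:guess}
v_p(\delta)-v_p(\gamma)\in J_p(x)-J_p(y)
\end{equation}
for every $p\in P$. There are $|A|$ choices for $(\gamma,x)$ and at most $|B|^2$ for $(y,x')$. Once these are made, \eqref{eq:guess} leaves at most $L^2$ values for each $v_p(\delta)$, and hence at most $L^{2r}$ values for $\delta$. The equation then determines $y'$. So there are at most $L^{2r}|A||B|^2$ such solutions.

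In every other solution, \eqref{eq:guess} fails for some $p\in P$. There are $r$ choices for $p$, and $|A|^2$ for the two pairs $(\gamma,x')$ and $(\delta,y')$. The point $(x,y)$ then satisfies \eqref{eq:exceptional} with $s=\gamma x'+\delta y'$, which leaves at most $|B|^{1/2}$ possibilities for it. So there are at most $r|A|^2|B|^{1/2}$ solutions of this kind.
\end{proof}

\section{The proof of Theorem \ref{Main}}

Take $P$, $B$ and $\tilde A$ from Lemma \ref{Structure}, and write $n=|\tilde A|$. If $|B|\geq n^{2/3}$, that lemma gives
\[|A\cdot A|\geq4^{-k-1}n^{5/3}.\]
If $|B|<n^{2/3}$, then both $n|B|^2$ and $n^2|B|^{1/2}$ are less than $n^{7/3}$. Since $|P|\leq k$ and $|B|\leq|A|$, Theorem \ref{Energy} applied to $\tilde A$ gives
\[E_+(\tilde A,\tilde A)\leq36^k\bigl((16\log|A|)^{2k}+k\bigr)n^{7/3}\leq2(96\log|A|)^{2k}n^{7/3}.\]
Moreover, $n\geq|A|/(2k)^k$ implies $n^{5/3}\geq|A|^{5/3}/(2k)^{2k}$. In either case, therefore,
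\[|A\cdot A|+\frac{n^4}{E_+(\tilde A,\tilde A)}\geq\frac{n^{5/3}}{2(96\log|A|)^{2k}}\geq\frac{|A|^{5/3}}{2(192k\log|A|)^{2k}}\geq\frac{|A|^{5/3}}{(300k\log|A|)^{2k}}.\]
This proves Theorem \ref{Main}.\qed

\begin{proof}[Proof of Corollary \ref{Original}]
Take $\tilde A$ from Theorem \ref{Main}. For $|A|\geq3$ we have $k\leq\log|A|$, so $(2k)^k\leq k!(2\log|A|)^k$ and $\tilde A$ is large enough. Furthermore,
\[2k\log(300k\log|A|)\leq2(\log|A|)^{1-6\eps}\log\bigl(300(\log|A|)^2\bigr)\leq(\log|A|)^{1-\eps}\]
once $|A|$ is sufficiently large in terms of $\eps$, which gives the second inequality.
\end{proof}

\begin{thebibliography}{HRSZ}

\bibitem[ABP]{ABP} R. Agrawal, T. F. Bloom and G. Petridis, \textit{More on the sum-product problem for integers with few prime factors.} Preprint (2025), arXiv:2512.04931.

\bibitem[AV]{AV} F. Amoroso and E. Viada, \textit{Small points on subvarieties of a torus.} Duke Math. J. 150 (2009), no. 3, 407--442.

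\bibitem[BW]{BW} A. Balog and T. D. Wooley, \textit{A low-energy decomposition theorem.} Q. J. Math. 68 (2017), no. 1, 207--226.

\bibitem[BSSZ]{BSSZ} T. F. Bloom, W. Sawin, C. Schildkraut and D. Zhelezov, \textit{The sum-product conjecture is false for real numbers.} Preprint (2026), arXiv:2605.28781.

\bibitem[Bu]{Bu} D. L. Burkholder, \textit{Martingale transforms.} Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem[Ch]{Ch} M.-C. Chang, \textit{The Erd\H{o}s-Szemer\'edi problem on sum set and product set.} Ann. of Math. (2) 157 (2003), no. 3, 939--957.

\bibitem[ES]{ES} P. Erd\H{o}s and E. Szemer\'edi, \textit{On sums and products of integers.} Studies in pure mathematics, 213--218, Birkh\"auser, Basel, 1983.

\bibitem[GT]{GT} B. Green and T. Tao, \textit{The primes contain arbitrarily long arithmetic progressions.} Ann. of Math. (2) 167 (2008), no. 2, 481--547.

\bibitem[HRSZ]{HRSZ} B. Hanson, M. Rudnev, I. Shkredov and D. Zhelezov, \textit{The sum-product problem for integers with few prime factors.} Compos. Math. 161 (2025), no. 3, 427--446. Statements are numbered here as in the May 2023 preprint, arXiv:2305.04038.

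\bibitem[P]{P} L. B. Pierce, \textit{On superorthogonality.} J. Geom. Anal. 31 (2021), 7096--7183.

\bibitem[RNZ]{RNZ} O. Roche-Newton and D. Zhelezov, \textit{A bound on the multiplicative energy of a sum set and extremal sum-product problems.} Mosc. J. Comb. Number Theory 5 (2015), no. 1-2, 52--69.

\bibitem[ST]{ST} D. D. Sleator and R. E. Tarjan, \textit{A data structure for dynamic trees.} J. Comput. System Sci. 26 (1983), no. 3, 362--391.

\bibitem[ZZW]{ZZW} K. Zhang, Y. Zeng and Y. Wang, \textit{Near-quadratic sum-product estimates in fixed number fields.} Preprint (2026), arXiv:2610.36930.

\end{thebibliography}

\end{document}
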